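# Reparameterization Invariant Collinear Operators at All Powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collinear gauge invariance determines which operators appear in soft-collinear effective theory, and reparameterization invariance relates their Wilson coefficients. We solve these relations at all powers, for any number of collinear directions, any number of partons in each direction, and with soft fields included. The coefficients at zero total transverse momentum in each sector are arbitrary, and an explicit recursion gives all the others. We prove that, away from endpoints, no further process-independent linear relation exists, and we give a generating function for the number of free coefficients. For heavy quark decays without light soft fields the recursion is summed in closed form. Examples include the two-jet current beyond order $\lambda^2$ and $B\to D\pi$.

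## I. Introduction

An energetic jet or hadron is described by fields whose momenta scale as $(n\cdot p,\bar n\cdot p,p_\perp)\sim Q(\lambda^2,1,\lambda)$, where $n$ and $\bar n$ are null vectors and $\lambda\ll1$. Bauer and Stewart [1] gave four rules for building gauge invariant operators from such fields. Under these rules a Wilson coefficient is a function of the large momenta of gauge invariant products of fields. The resulting functions are not independent, because no amplitude can depend on the choice of $n$ and $\bar n$. This requirement, reparameterization invariance (RPI) [2,3], connects different powers of $\lambda$ and different numbers of fields. To know what a matching calculation has to determine, one must solve it.

For heavy-to-light currents the constraints were worked out at order $\lambda$ in Refs. [2,4,5] and at order $\lambda^2$ in Ref. [6]. Marcantonini and Stewart [7] constructed RPI fields whose products are invariant to all orders. These products still have to be expanded and checked for redundancy in each application. It is also standard to use RPI to set the transverse momentum of each jet to zero, as in the order $\lambda^2$ bases of Ref. [8].

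The closest results to ours are recent. Beneke, Rusov and Stillger [9] give relations for two-jet operators with up to three fields at order $\lambda^2$, and credit their derivation from RPI to unpublished work of J. Strohm. Beneke, Santana and Stillger [10] give the relations at all powers for operators with one field per direction. Kinematic corrections involving twist-two distributions have also been summed in transverse momentum dependent factorization [11]. Here we solve the constraints with no restriction on either the power or the number of fields.

In section II we write RPI as a flat connection on the space of reference frames and find all its solutions. The method is adapted from Fedosov's construction of flat sections in deformation quantization [12].

In section III we show that the remaining coefficients obey no other universal linear relation, and we count them. We also show that their freedom depends on the presence of a second hard direction. Without one, the only invariant operators are the local operators of QCD.

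In section IV we recover relations of Ref. [9] and extend them to higher powers. We then sum the recursion for decays of a heavy quark. Section V applies the result to $B\to D\pi$, the main example of Ref. [1].

## II. Frame Independent Operators

We consider massless QCD in four dimensions, with $N$ collinear sectors and soft momenta of order $Q\lambda^2$. Operators sit at $x=0$, and are identified if they differ by the field equations. The partons in any one sector are all incoming or all outgoing. We take their labels $\omega=\bar n\cdot p$ positive, the other case being the same with signs reversed. Coefficients are smooth for $\omega>0$, with no assumption about their endpoint behavior or their dependence on $\alpha_s$. Heavy quark fields may appear as external factors, which do not transform below and are not sources in the field equations.

Each sector has a *frame* consisting of $n$, $\bar n$, two transverse vectors $e_a$, and the helicity spinors $u_\pm(n)$, $u_\pm(\bar n)$. Here $n\cdot\bar n=2$ and $e_a\cdot e_b=-\delta_{ab}$, and we write $p_a=e_a\cdot p$. The frames of one sector form a copy of $SL(2,\mathbb C)$. The operators $\bar{\mathcal P}$ and $\mathcal P_a$ give the total $\omega$ and $p_a$ of the collinear fields on which they act.

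As in Ref. [4], the soft fields $A_s$ and $q$ are a background obeying its own field equations. We use the gauge $x\cdot A_s=0$, which needs no frame. The Taylor coefficients of the background are then local covariant operators, and one of dimension $d$ counts as $\lambda^{2d}$. Let $\psi$ and $D^\mu$ contain the background together with the fields of one sector. The collinear Wilson line obeys $W^\dagger i\bar n\cdot D\,W=i\bar n\cdot D_s$, and the collinear gauge invariant fields are
$$
\Psi=W^\dagger\psi-q,\qquad \mathcal B^\mu=W^\dagger iD^\mu W-iD_s^\mu,\qquad
\chi=\frac{\not n\not{\bar n}}{4}\Psi=\sum_\pm u_\pm(n)\,\bar{\mathcal P}^{1/2}\chi_\pm .
\tag{1}
$$
Let $\Phi$ denote any of $\chi_\pm$, $\bar\chi_\pm$, $\mathcal B_a$. Each has dimension one and is of order $\lambda$. These fields suffice to write any operator [7,13]:
$$
O[c]=\sum\; c(\omega_1,p_{1\perp},\ldots,\omega_m,p_{m\perp})\;\Phi_1\cdots\Phi_m\;O_{\rm soft}.
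\tag{2}
$$
The sum runs over field contents and over a basis of local soft operators. We call $c$ the *kernel*. It respects the statistics of the fields, and at each order in $\lambda$ it is a polynomial in the $p_{k\perp}$. The coefficients of these polynomials are the Wilson coefficients.

We need to know that the kernel of an operator is unique. To see this, evaluate Eq. (2) on formal solutions of the field equations. These are series in the soft operators and in the amplitudes of finitely many collinear plane waves. Each collinear term is a polynomial in $x$ times $e^{-ip\cdot x}$ with $\bar n\cdot p>0$, so $\bar{\mathcal P}$ and $i\bar n\cdot D_s$ can be inverted on it.

The usual light-front reduction [14] then applies. Write the Yang-Mills equation as $\mathcal E^\nu=0$. Since $\bar n\cdot\mathcal B=0$, the equation $\bar n\cdot\mathcal E=0$ fixes $n\cdot\mathcal B$, and half of the Dirac equation fixes $\Psi-\chi$. Neither contains $n\cdot\partial$ acting on a collinear field. The equations $\mathcal E_\perp=0$ and the other half of the Dirac equation become
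$$
in\cdot\partial\,\Phi=\frac{p_ap_a}{\omega}\,\Phi+\text{terms with more fields}.
\tag{3}
$$
This can be integrated by iteration for arbitrary data on the plane $\bar n\cdot x=0$. The last equation is then automatic. Indeed, the identity $D_\nu\mathcal E^\nu=0$ reduces to $\bar n\cdot D_s(n\cdot\mathcal E)=0$, and $n\cdot\mathcal E$ has no purely soft part. Since the data are arbitrary, $O[c]=0$ implies $c=0$.

These substitutions never lower the order of an operator. An explicit factor of $x$ acts on the kernel as a label derivative. With $(n\cdot x,x_\perp,\bar n\cdot x)\sim(1,\lambda^{-1},\lambda^{-2})$ we have $A_s(x)=O(\lambda^2)$ and $q(x)=O(\lambda^3)$, so a soft term is never larger than the collinear term it accompanies.

A frame can be changed by a rotation of the $e_a$, or by the three types of RPI transformation [3]:
$$
\begin{aligned}
{\rm I}_a:&\quad \delta n=-2e_a, &&\delta\bar n=0, &&\delta e_b=-\delta_{ab}\,\bar n,\\
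{\rm II}_a:&\quad \delta n=0, &&\delta\bar n=2e_a, &&\delta e_b=\delta_{ab}\,n,\\
{\rm III}:&\quad \delta n=-n, &&\delta\bar n=\bar n, &&\delta e_b=0 .
\end{aligned}
\tag{4}
$$
We regard these as vector fields $X$ on the space of frames. At fixed $c$, the variation of $O[c]$ can be reduced uniquely to the form $O[\rho(X)c]$. Rotations act by helicity phases, and $\rho({\rm III})=\sum_k\omega_k\,\partial/\partial\omega_k$. Both preserve the order in $\lambda$.

Type I leaves $W$, $u_\pm(\bar n)$ and hence every $\Phi$ unchanged. It only shifts $p_{ka}$ by $-\omega_k$. In each sector we therefore trade the $p_{k\perp}$ for a total and a set of relative variables,
$$
y_a=\frac{\mathcal P_a}{\bar{\mathcal P}},\qquad \kappa_{ka}=p_{ka}-\omega_k y_a,\qquad \sum_k\kappa_{ka}=0,\qquad\text{so that}\quad\rho({\rm I}_a)=-\frac{\partial}{\partial y_a}.
\tag{5}
$$
Type II moves the Wilson line. Maintaining $\bar n\cdot\mathcal B=0$ requires $\delta W^\dagger=\alpha_aW^\dagger$ with $\alpha_a=2(i\bar n\cdot D_s)^{-1}\mathcal B_a$. Thus
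$$
\begin{gathered}
\delta\mathcal B_b=\delta_{ab}\,n\cdot\mathcal B-[\,ie_b\cdot D_s+\mathcal B_b,\alpha_a],\qquad
\delta\chi=\tfrac12\not n\not e_a\Psi+\alpha_a\Big(\chi+\frac{\not n\not{\bar n}}4q\Big),\\
\delta\omega=2p_a,\qquad \delta p_b=\delta_{ab}\,in\cdot\partial .
\end{gathered}
\tag{6}
$$
Without soft fields, $\frac12\not n\not e_a\Psi=\not e_a\bar{\mathcal P}^{-1}(\not{\mathcal P}_\perp+\not{\mathcal B}_\perp)\chi$. The map $\rho({\rm II}_a)$ can add fields, but every term in it raises the order in $\lambda$.

Now let the kernel depend smoothly on the $N$ frames. The full variation is $X\,O[c]=O[D_Xc]$, where $D_X=X+\rho(X)$. An operator is RPI when $D_Xc=0$ for all $X$. Applying two variations and using uniqueness of the kernel gives
$$
[D_X,D_Y]=D_{[X,Y]} .
\tag{7}
$$
This is obtained first for kernels of finite order. It extends to series because $D_X$ lowers the order by at most one.

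To solve $D_Xc=0$, take an open set $\Omega$ of $N$-tuples of distinct directions. Choose frames for them in any smooth way, and call this family $\sigma$. Let $A=(j,a)$ label a sector and a transverse index. Only type I changes a direction, so $\sigma$ has a basis of tangent fields $Z_A$ whose type I part is ${\rm I}_A$. By Eq. (5),
$$
D_A\equiv D_{Z_A}=-\partial_A+\nabla_A,\qquad \partial_A=\frac{\partial}{\partial y_A},\qquad \nabla_A=Z_A+\rho(Z_A-{\rm I}_A),
\tag{8}
$$
and $\nabla_A$ never lowers the order. Let $\mathcal N=y_A\partial_A$ count powers of $y$. An invariant kernel must obey
$$
\mathcal Nc=y_A\nabla_Ac\qquad\text{on }\sigma .
\tag{9}
$$
At order $k$ the right side involves only lower orders of $c$, and it vanishes at $y=0$. Hence Eq. (9) has exactly one solution for each *reduced kernel* $\hat c=c|_{\sigma,\,y=0}$, namely
$$
c=\sum_{k=0}^\infty\Big(\frac1{\mathcal N}\,y_A\nabla_A\Big)^k\,\hat c .
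\tag{10}
$$

Eq. (9) is only one combination of the RPI conditions, and the others might be expected to restrict $\hat c$. They do not. Take any $\hat c$, define $c$ by Eq. (10), and set $E_A=D_Ac$. Then $y_AE_A=0$. Writing $[Z_A,Z_B]=f_{AB}^CZ_C$, Eq. (7) gives
$$
D_AE_B-D_BE_A=f_{AB}^CE_C .
\tag{11}
$$
Suppose that $E$ first differs from zero at order $k$. The order $k-1$ part of Eq. (11) is $\partial_AE_B^{(k)}=\partial_BE_A^{(k)}$, and therefore
$$
0=\partial_B\big(y_AE_A^{(k)}\big)=(1+\mathcal N)E_B^{(k)} .
\tag{12}
$$
Since $1+\mathcal N$ is invertible on polynomials, this is a contradiction. So $c$ is invariant along all of $\sigma$.

It remains to leave $\sigma$. Every frame with the same direction is reached in a unique way by applying III, a rotation modulo $4\pi$, ${\rm II}_1$ and ${\rm II}_2$ in turn. For each of these generators $Y$, and each sector, extend $c$ by solving $D_Yc=0$ along the flow. The solution exists and is unique. For III and rotations it is a rescaling of labels or a phase, and for II it is found by integrating order by order.

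Suppose $c$ is invariant along the set of frames reached before a given step. Carry a tangent field $Z$ of that set along the flow, so that $[Y,Z]=0$. Then $D_Y(D_Zc)=D_ZD_Yc=0$. Since $D_Zc$ vanishes initially, it vanishes everywhere. After the last step $c$ is invariant in every direction. We have proved a fifth rule, to be added to the four of Ref. [1]:

> **5)** Invariant operators correspond one to one with reduced kernels. The coefficients of operators built from $\Phi$, relative transverse momenta and soft fields are arbitrary functions of the labels and directions. All other coefficients on $\sigma$ are given by Eq. (10).

## III. Independent Coefficients

Could an unknown symmetry relate the coefficients that rule 5) leaves free? By a *linear relation* we mean an equation $\ell(\hat c)=0$, where $\ell$ is a finite sum of distributions acting on the coefficients, with compact support in $\Omega$ and in $\omega_k>0$. This covers algebraic, differential and integral relations. By Eq. (10) it also covers such relations among the coefficients in $c$. We take $\Omega$ to be a product of disjoint discs, and omit heavy quarks.

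We use a standard fact about local operators [15]. Modulo the field equations, they have a basis of monomials in the symmetrized traceless covariant derivatives of quark fields and field strengths. The on-shell $m$-point vertices of the monomials with $m$ fields form a basis of the polynomials in the helicity spinors that have the right helicity weights and statistics.

Suppose $\ell$ is not identically zero. Let $m$ be the largest total number of fields, collinear and soft, on which it is nonzero. Choose a compactly supported $\hat c$ of finite order, with exactly $m$ fields, for which $\ell(\hat c)\neq0$. In each sector parameterize the on-shell momenta as
$$
p_k=\omega_k\frac n2+\kappa_{k\perp}+\frac{\kappa_{ka}\kappa_{ka}}{\omega_k}\,\frac{\bar n}2 ,
\tag{13}
$$
with frames on $\sigma$. At $\kappa=0$ a change of direction supplies the missing total transverse momentum. So the directions, the $\omega_k$ and the $\kappa_k$ are smooth coordinates near the exactly collinear configurations.

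In these coordinates $\hat c$ defines an on-shell vertex $\mathcal A$. Multiply it by a narrow cutoff equal to one near $\kappa=0$ and zero soft momenta. Extend it by statistics to the other assignments of particles to sectors, whose supports are disjoint. The result is a smooth function of $m$ spinors with compact support.

By the Weierstrass theorem, polynomials approximate $\mathcal A$ on any ball together with any finite number of derivatives. Averaging over spinor phases, color and permutations gives them the symmetries of $\mathcal A$ without spoiling the approximation. Each is then the vertex of a local gauge invariant QCD operator with $m$ fields.

At tree level such an operator matches onto nothing with fewer than $m$ fields. Its $m$-field kernel is the Taylor expansion of its vertex, since only contact graphs contribute. Kernels with more fields are invisible to $\ell$. The value of $\ell$ on the matched operator can therefore be made as close to $\ell(\hat c)\neq0$ as we wish. Hence:

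> **6)** A linear relation that holds for the tree level matching of every local gauge invariant QCD operator, of any spin, holds for every $\hat c$. Rule 5) thus exhausts the process-independent linear relations.

We next impose Lorentz covariance on a current in a representation $R$. If there is a heavy quark of velocity $v$, choose $\bar n_j=2v-n_j$ with $n_j\cdot v=1$. Otherwise, for $N\geq2$, choose $\bar n_j\propto n_{j+1}$ cyclically. These choices are covariant. The normalizations and transverse axes do not matter, since changing them preserves the condition $y=0$. By the uniqueness in rule 5), $c$ is covariant exactly when $\hat c$ is.

At a given configuration of directions and velocities, covariance requires $\hat c$ to be invariant under the Lorentz transformations that fix the configuration. Any such value extends to a covariant function. With a heavy quark this follows by averaging over rotations in its rest frame. Without one it follows because the Lorentz group is transitive on pairs of directions and, up to its center, simply transitive on triples.

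If all directions and velocities lie in one timelike plane, the condition is conservation of angular momentum about their axis. For two jets without a heavy quark there is also a boost, which removes one variable from each function. For any other configuration the only condition is the correct fermion parity.

We count functions on the region where the labels of identical fields are ordered, so that permutations impose no further condition. Let $s$ run over collinear species of definite helicity $h_s$, with color character ${\rm ch}_s(U)$. The polynomials in one transverse momentum have character $1/\Delta$, where $\Delta=(1-\lambda z)(1-\lambda/z)$. A sector with $m$ fields has $m-1$ relative momenta, so its generating function is
$$
Z(z)=\Delta\left[\prod_s\Big(1-\frac{\lambda\,z^{h_s}\,{\rm ch}_s(U)}{\Delta}\Big)^{-1}-1\right].
\tag{14}
$$
Let $Z_{\rm soft}$ be the corresponding character of the local soft and heavy quark operators. Projecting onto invariants gives:

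> **7)** For a planar configuration, the number of free coefficient functions at each power of $\lambda$ is generated by
> $$
> \int dU\,\Big[\,{\rm ch}_R(1/z)\;Z_{\rm soft}\prod_{j}Z(z_j)\Big]_{z^0},\qquad z_1=z,\quad z_2=1/z .
> \tag{15}
> $$
> For other configurations, set $z$ and all $z_j$ to one and keep the terms of the right fermion parity.

One case is left, a single sector with no other hard vector. Here there is no covariant choice of $\bar n$. Consider a covariant and invariant color singlet multiplet $O^\alpha$ without soft fields, in a finite dimensional representation $R$. In a basis of boost eigenvectors, type III invariance makes each component homogeneous in the $\omega_k$. The mass dimension of a term is this degree plus its order in $\lambda$. Every $\rho(X)$ preserves the dimension, so we may take each component to have a single order.

Let $m$ be the smallest number of fields that occurs, and let $\mathcal A^\alpha$ be the $m$-point vertex. Only the free-field part of $\rho$ acts at this multiplicity, so $\mathcal A^\alpha$ is a Lorentz covariant function of the spinors. Write their components as $(\xi_k,\zeta_k)$, with $\omega_k=|\xi_k|^2$ and $p_{k1}+ip_{k2}\propto\zeta_k\bar\xi_k$. Then $\mathcal A^\alpha$ is smooth for $\xi_k\neq0$ and polynomial in $\zeta_k,\bar\zeta_k$. The type II generators are combinations of
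$$
L=\sum_k\zeta_k\frac{\partial}{\partial\xi_k}
\tag{16}
$$
and $\bar L$. By covariance, $L\mathcal A^\alpha$ is a constant linear combination of the $\mathcal A^\beta$.

It follows that if a differential operator $T$ annihilates every $\mathcal A^\alpha$, so does $[T,L]$. Start from $T=\partial_{\zeta_k}^{\,p}$ with $p$ large, and use $[\partial_{\zeta_k},L]=\partial_{\xi_k}$ and $[\partial_{\xi_k},L]=0$. After $p$ commutators we obtain $\partial_{\xi_k}^{\,p}\mathcal A^\alpha=0$. The same holds for $\bar\xi_k$. The domain is connected, so $\mathcal A^\alpha$ is a polynomial in all its variables.

It is therefore the vertex of a local gauge invariant multiplet. Such a multiplet involves no frame and is itself invariant. Subtracting it raises $m$, and the process ends because $m$ cannot exceed the order in $\lambda$. Thus:

> **8)** With one collinear sector, no other hard vector and no soft fields, every invariant color singlet multiplet of finite spin is a series of local QCD operators with constant coefficients.

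## IV. Simple examples

Consider first the vector current for two jets. The second sector, marked by a prime, uses the frame of the first with $n$ and $\bar n$ interchanged. The tangent field that moves its direction is $Z_a'={\rm I}_a'-{\rm II}_a$, so $\nabla_a'=Z_a'-\rho({\rm II}_a)$. The reduced current begins with
$$
\bar\chi'\Big[\,C\,\gamma_\perp^\mu+\Big(C_1\frac{\bar n^\mu}{\bar{\mathcal P}}+C_2\frac{n^\mu}{\bar{\mathcal P}'}\Big)\not{\mathcal B}_\perp\Big]\chi+\ldots
\tag{17}
$$
The coefficients depend on $\bar{\mathcal P}\bar{\mathcal P}'$, and $C_{1,2}$ also depend on the gluon momentum fraction $x$.

Let $Y^\mu=\mathcal P_\perp'^\mu/\bar{\mathcal P}'$. We find all terms with these fields that contain $m$ powers of $Y$ and no unprimed transverse momentum. Call them $\bar\chi'j_m\chi$ without the gluon and $\bar\chi'j_m^g\chi$ with it. Eqs. (6) and (9) give
$$
m\,j_m=y'\!\cdot\! Z'\,j_{m-1},\qquad m\,j^g_m=y'\!\cdot\! Z'\,j^g_{m-1}+j_{m-1}\,\mathcal G,\qquad
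\mathcal G=\frac1{\bar{\mathcal P}}\Big(\not Y\not{\mathcal B}_\perp+\frac2x\,Y\cdot\mathcal B_\perp\Big).
\tag{18}
$$
The operator $y'\cdot Z'$ acts by $\bar n^\mu\to2Y^\mu$, $Y^\mu\to-Y^2n^\mu$ and $\gamma_\perp^\mu\to-n^\mu\not Y$. Its other terms vanish because $\not n\chi=0$. We find $j_1=-Cn^\mu\not Y$, $j_{m\geq2}=0$, and
$$
j_1^g=\frac{2C_1}{\bar{\mathcal P}}\,Y^\mu\not{\mathcal B}_\perp+C\gamma_\perp^\mu\,\mathcal G,\qquad
j_2^g=-n^\mu\Big(\frac{C_1}{\bar{\mathcal P}}\,Y^2\not{\mathcal B}_\perp+C\not Y\,\mathcal G\Big),\qquad j^g_{m\geq3}=0 .
\tag{19}
$$
In the basis of Ref. [9], $j_1^g$ gives the four $(A1,B1)$ coefficients $(-C,\;0,\;2C+2C_1,\;2C/x)$. This agrees with the one-loop matching in Eq. (3.15) of that paper. The remaining results in Eq. (19) fix this family of operators at order $\lambda^3$ and beyond.

Our second example is the decay of a heavy quark, with light soft fields omitted as in Ref. [1]. On the frames with $n+\bar n=2v$ the fields $X_a={\rm I}_a+{\rm II}_a$ are tangent. Different sectors decouple, so it is enough to treat one.

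Write $F_a=\rho({\rm II}_a)$ and $K=\rho({\rm III})$. Let $H$ be the total derivative $in\cdot\partial$, reduced with Eq. (3). The invariant mass of the sector, including interactions, is $M^2=\bar{\mathcal P}H-\mathcal P_a\mathcal P_a$, and we set $u^2=M^2/\bar{\mathcal P}^2$. None of these operators depends on the frame, so all commute with $X_a$. Varying a total derivative with Eq. (4) shows that $M^2$ commutes with every $\rho(X)$. Together with Eq. (7) it also gives
$$
\begin{gathered}
[F_a,\bar{\mathcal P}]=2y_a\bar{\mathcal P},\qquad [F_a,y_b]=\delta_{ab}(y^2+u^2)-2y_ay_b,\qquad [\partial_b,F_a]=2\delta_{ab}K+\epsilon_{ab}J,\\
[K,\bar{\mathcal P}]=\bar{\mathcal P},\qquad [K,y_a]=-y_a,\qquad [K,\partial_a]=\partial_a,\qquad[K,F_a]=-F_a .
\end{gathered}
\tag{20}
$$
Here $y^2=y_ay_a$, and $J$ generates rotations, with $[\epsilon_{ab}J,y_c]=2\delta_{ac}y_b-2\delta_{bc}y_a$. Define
$$
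\begin{gathered}
K_0=K+\mathcal N,\qquad \epsilon_{ab}J_0=\epsilon_{ab}J+2(y_a\partial_b-y_b\partial_a),\\
S_a=\bar{\mathcal P}\,\big[F_a-(y^2+u^2)\partial_a-2y_aK-\epsilon_{ab}y_bJ_0\big].
\end{gathered}
\tag{21}
$$
By Eq. (20), $K_0$, $J_0$ and $S_a$ commute with $y_b$, $\partial_b$ and $M^2$. Also $S_a$ commutes with $\bar{\mathcal P}$ and $K_0$. The operator $K_0$ is $\bar{\mathcal P}\,\partial/\partial\bar{\mathcal P}$ at fixed $y$, $\kappa$ and momentum fractions. On a kernel independent of $y$ we simply have $S_ac=\bar{\mathcal P}\,(F_ac)|_{y=0}$.

Eq. (9) now reads $\mathcal Nc=y_a(X_a+F_a)c$. With $y_a=r\hat y_a$ and $\hat y^2=1$, Eq. (21) turns it into
$$
Vc=\hat y_a\Big(X_a+\frac{S_a}{\bar{\mathcal P}}\Big)c,\qquad V=(1+r^2-u^2)\frac{\partial}{\partial r}-2r\bar{\mathcal P}\frac{\partial}{\partial\bar{\mathcal P}} .
\tag{22}
$$
The variable $w=r+iu$ obeys $Vw=1+w^2$, and the energy $E=\bar{\mathcal P}(1+r^2+u^2)/2$ obeys $VE=0$. Therefore the functions
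$$
t={\rm Re}\arctan w,\qquad \vartheta=\frac{{\rm Im}\ln(1+w^2)}{2M},\qquad \bar{\mathcal P}_*=E\Big(1+\sqrt{1-M^2/E^2}\Big)
\tag{23}
$$
satisfy $Vt=1$, $V\vartheta=1/\bar{\mathcal P}$ and $V\bar{\mathcal P}_*=0$. At $r=0$ they equal $0$, $0$ and $\bar{\mathcal P}$. The unique solution is
$$
c=\exp\big(t\,\hat y\cdot X+\vartheta\,\hat y\cdot S\big)\;\hat c\,\big|_{\bar{\mathcal P}\to\bar{\mathcal P}_*} .
\tag{24}
$$
The substitution is defined by its Taylor series. Since $t/r$, $\vartheta/r$ and $\bar{\mathcal P}_*$ are power series in $y^2$ and $M^2$, each order is a kernel of the form in Eq. (2).

Eq. (24) holds for any number of collinear quarks and gluons. The $S_a$ play the role of $M$ times the transverse spin operators of light-front dynamics, and their exponential is a Wigner rotation of the kind familiar there [16]. The first terms are
$$
c=\Big[1+y\cdot X+\tfrac12(y\cdot X)^2+\frac{y\cdot S}{\bar{\mathcal P}}+y^2K_0+O(\lambda^3)\Big]\hat c .
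\tag{25}
$$
At first order this makes the replacements $n\to n+2\mathcal P_\perp/\bar{\mathcal P}$ and $\chi\to[1+\not{\mathcal P}_\perp\not{\bar n}/(2\bar{\mathcal P})]\chi$, as known for heavy-to-light currents [2,4,5].

## V. The decay $B\to D\pi$

In this decay $v$, $v'$ and the pion direction lie in one timelike plane. The heavy quark bilinear has two components with zero angular momentum about the axis, and there are two color structures. With left-handed light quarks, rule 7) gives the four leading operators of Ref. [1]. The color singlet ones contain
$$
O_T=\frac1{\bar{\mathcal P}}\;\bar\chi^{(d)}\,T(x)\,\Gamma\,\chi^{(u)},\qquad \Gamma=\not{\bar n}P_L ,
\tag{26}
$$
where $x$ is the momentum fraction of $\bar\chi$. By rule 5), RPI puts no condition on $T(x)$, however far the expansion is carried. Eq. (24) gives the invariant completion at all powers.

Transverse gluons first enter this completion at order $\lambda^2$, through $S_a$. Let $\Gamma_{ab}=-\not e_a\not e_b\,\Gamma$, and let $\kappa$ be the transverse momentum of $\bar\chi$. In the three-field term let $x_1$ and $x_3$ be the fractions of $\bar\chi$ and the gluon. Eq. (6) gives
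$$
\begin{aligned}
\bar{\mathcal P}\,S_aO_T={}&\bar\chi\,\kappa_b\Big[2\delta_{ab}\Gamma\,T'(x)+\Gamma_{ba}\frac{T(x)}{x}-\Gamma_{ab}\frac{T(x)}{1-x}\Big]\chi\\
&-\bar\chi\,\mathcal B_b\Big[2\delta_{ab}\Gamma\,\frac{T(x_1+x_3)-T(x_1)}{x_3}+\Gamma_{ba}\frac{T(x_1+x_3)}{x_1+x_3}-\Gamma_{ab}\frac{T(x_1)}{1-x_1}\Big]\chi .
\end{aligned}
\tag{27}
$$
The derivative comes from the variation of the labels, and the divided difference from that of the Wilson lines. The other terms come from the small spinor components. For $T=1$ the result is $S_aO_T=2\bar\Psi\not e_aP_L\Psi$, as it must be for a component of a local current.

Rule 7) also tells us which power corrections need new coefficients. Consider the collinear factors that can create a pion by themselves, namely color singlets of zero helicity, and keep those made of $\bar d_Lu_L$ and $m$ gluons. The number of singlets in $\mathbf3\otimes\bar{\mathbf3}\otimes\mathbf8^{\otimes m}$ is $d_m=1,1,3,10,40$ for $m=0,\ldots,4$. Relative to leading order, the number of free functions is
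$$
\Big[\sum_m d_m\lambda^m\,\frac{z^m+z^{m-2}+\cdots+z^{-m}}{\Delta^{m+1}}\Big]_{z^0}=1+8\lambda^2+196\lambda^4+\ldots
\tag{28}
$$
Sorted by the number of gluons, $8=1+4+3$ and $196=1+12+63+80+40$. Rule 6), applied to the collinear factor, shows that no universal linear relation reduces these numbers. Operators with further quark pairs are counted in the same way by Eq. (14).

## VI. Conclusion

The rules of Ref. [1] for gauge invariant operators are completed by four more, valid at every power under the assumptions stated above:

5) The coefficients at zero total transverse momentum in each sector are free, and Eq. (10) determines the rest.

6) No other process-independent linear relation holds among them.

7) Their number is generated by Eqs. (14) and (15).

8) A single sector with no other hard vector admits only local operators.

We used these rules to extend known two-jet relations beyond order $\lambda^2$, and to obtain the invariant completion of heavy quark decay operators in closed form.

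The results classify operators and do not establish the convergence of convolution integrals. In particular, rule 6) does not exclude relations that hold as a momentum fraction tends to zero, such as the endpoint relations of Ref. [9]. We have not treated evanescent operators, sectors containing both incoming and outgoing partons, or reparameterizations of a heavy quark velocity.
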